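\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Con}{\mathrm N^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}[1]{\langle #1\rangle}
\title[Rational Lawson--Massey brackets]{Rational and Torsion Lawson--Massey Brackets in the Minimal Dimension}
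\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A smooth complex projective $n$-fold with a nonzero rational triple Lawson--Massey bracket exists if and only if $n\ge4$. An explicit example is given by three divisors on the fourth power of the curve $y^2=(x^2-1)(x^2-6)(x^2+4)$. More generally, in every dimension at least four, integral brackets of three divisors have values of any prescribed order, finite or infinite, that vanish in singular homology and keep their order modulo the full indeterminacy. This answers both questions left open by W.~Hu, whose examples have order two and dimension at least eight.

We also determine two related minimal dimensions for classes of positive weight. Integral brackets invisible to singular homology first occur in dimension three. Infinite independent families of values in the kernel of the cycle map, over one fixed singular triple, first occur in dimension five.
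\end{abstract}
\maketitle

\section{Introduction}
For a complex projective variety $X$, the Lawson group $L_pH_k(X)$ is $\pi_{k-2p}$ of the group of algebraic $p$-cycles. It has a cycle map $\Phi$ to $H_k(X)$ and, when $X$ is smooth, an intersection product $\bullet$. Hu \cite{Hu} attached to classes with $x_1\bullet x_2=x_2\bullet x_3=0$ a Massey bracket $\br{x_1,x_2,x_3}_L$. It is a coset of its indeterminacy $I_L$, and it is called \emph{nonzero} if it does not contain zero.

\subsection*{The rational problem and the minimal dimension}
The main result of \cite[Theorem~1.4]{Hu} is a nonzero integral bracket on an eightfold, with a value of order two in $\ker\Phi$. Theorems~1.5 and~1.6 there give infinite families of such values in dimensions at least eight. Hu asks whether a rational bracket can be nonzero, and whether a bracket invisible to singular homology can have three entries with nontorsion singular classes \cite[Questions~15.1 and~15.2]{Hu}. We answer both questions affirmatively, realize every order, and find the least possible dimensions.

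\subsection*{Earlier work and its role}
Rational singular Massey products vanish on smooth projective varieties \cite{DGMS}, so they cannot detect the examples sought. Hu's sequel \cite{Hu2} constructs motivic brackets of every finite order, but their Lawson brackets vanish. Massey products in Deligne cohomology are studied in \cite{Deninger,Magalhaes}; nonvanishing there does not by itself imply nonvanishing in Lawson homology.

Our rational example is suggested by the relation between cycles and iterated integrals on curves found by Harris \cite{Harris} and, for hyperelliptic curves, by Collino and Colombo \cite{Collino,Colombo}; see also \cite{LW}. Its topological part is a form of Morita's computation of the second Johnson homomorphism on a separating twist \cite{Morita}, expressed on the mapping torus as in \cite{Kitano}. The use of monodromy against coniveau goes back to Griffiths \cite{Griffiths}. The torsion fourfolds adapt the hypersurface constructions of Schoen and Soul\'e--Voisin \cite{Schoen,SouleVoisin}. The fivefolds use Totaro's cycles \cite{Totaro} and a degeneration in the spirit of \cite{Schreieder,AZ}. Infinite torsion in the relevant group of a fivefold is due to Alexandrou--Zhou \cite{AZ}; what we add is its realization by brackets, modulo indeterminacy.

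\subsection*{Notation and conventions}
Varieties are connected and complex unless stated otherwise, and unmarked coefficients are integral. On an $n$-fold, a class in $L_pH_k$ has \emph{weight} $n-p$. As in \cite[Theorem~1.1]{Hu}, a Lawson bracket must have nonnegative cycle index, so its three weights have sum at most $n$.

For $\lambda\ne0,\pm1$, let $C_\lambda$ be the smooth projective genus two curve
\begin{equation}\label{eq:curve}
 y^2=(x^2-1)(x^2-1-\lambda)(x^2-1+\lambda).
\end{equation}
The involutions $\sigma(x,y)=(-x,y)$ and $\iota(x,y)=(x,-y)$ generate a group $G$ of order four. Define characters by $\chi_\pm(\iota)=-1$ and $\chi_\pm(\sigma)=\pm1$. On $C_\lambda^4$, with coordinates $p_0,\dots,p_3$, put
\begin{equation}\label{eq:divisors}
 D_i=\sum_{g\in G}\chi_i(g)\,\{p_i=gp_0\},\qquad
 (\chi_1,\chi_2,\chi_3)=(\chi_+,\chi_-,\chi_+).
\end{equation}

\begin{theorem}[An explicit rational bracket]\label{thm:explicit}
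Let $\lambda=5$, or let $\lambda$ be transcendental. Then $D_1\bullet D_2=D_2\bullet D_3=0$ and
\[
 0\notin\br{D_1,D_2,D_3}_L\subset L_1H_3(C_\lambda^4;\Q).
\]
\end{theorem}

The main result is the following.

\begin{theorem}[Every order in every dimension at least four]\label{thm:main}
Let $n\ge4$ and $N\in\{2,3,\dots\}\cup\{\infty\}$. There are a smooth projective $n$-fold $X$ with ample canonical bundle, divisor classes $x_1,x_2,x_3\in L_{n-1}H_{2n-2}(X)$ with vanishing adjacent products and all $\Phi(x_i)\neq0$, and a value
\[
 \xi\in\br{x_1,x_2,x_3}_L\subset L_{n-3}H_{2n-5}(X),\qquad \Phi(\xi)=0,
\]
such that both $\xi$ and its class modulo $I_L$ have exact order $N$. For $N=\infty$, one can take $X$ simply connected, and each $\Phi(x_i)$ has infinite order.
\end{theorem}

The first two parts of the next theorem show that dimension four is optimal. The third shows that invisibility in the weaker quotient sense of \cite[Definition~7.1]{Hu} begins in dimension three, the first dimension that admits three positive weights.

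\begin{theorem}[Dimensions below four]\label{thm:low}
\leavevmode
\begin{enumerate}
\item On a smooth projective variety of dimension at most three, every defined rational triple Lawson bracket contains zero.
\item On such a variety, an integral bracket with three positive weights has no nonzero value in $\ker\Phi$.
\item Some smooth projective threefold carries a nonzero integral bracket of three divisor classes whose singular bracket contains zero.
\end{enumerate}
\end{theorem}

\begin{theorem}[Infinite families over fixed singular data]\label{thm:family}
For every $n\ge5$ there is a smooth projective $n$-fold $X$ with ample canonical bundle, with classes $x_1,x_3\in L_{n-1}H_{2n-2}(X)$ and $x_{2,j}\in L_{n-2}H_{2n-4}(X)$ for $j\ge1$, as follows. Their singular classes are nonzero and independent of $j$. The brackets $\br{x_1,x_{2,j},x_3}_L$ are defined and have the same indeterminacy $I_L$. They have values $\xi_j\in\ker\Phi$ of order two which are $\F_2$-linearly independent modulo $I_L$.

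For $n\le4$ there is no such family, for any fixed choice of three positive weights.
\end{theorem}

Section~\ref{sec:models} collects the tools, and Section~\ref{sec:weight} proves the vanishing statements. Sections~\ref{sec:torus}--\ref{sec:detect} prove Theorem~\ref{thm:explicit}, and Section~\ref{sec:orders} proves Theorem~\ref{thm:main}. Sections~\ref{sec:five} and~\ref{sec:three} construct the fivefold and the threefold. The last section records what remains open.

\section{Morphic cohomology, brackets, and transfer}\label{sec:models}
\subsection{Cochain models}
We use the construction of \cite[Sections~2--5]{Hu}. For a smooth quasi-projective variety $V$, Heller's ring spectrum \cite{Heller} gives a weight-graded differential graded algebra $\cA_V$ with cohomology $L^qH^m(V)$. It has a natural multiplicative realization, inducing $\cl:L^qH^m(V)\to H^m(V)$. When several maps are needed at the cochain level, we apply Shipley's rectification \cite{Shipley} to the whole finite diagram. For $V^\circ\subset V$ open, $L^qH^m(V,V^\circ)$ is the cohomology of the homotopy fibre of $\cA_V\to\cA_{V^\circ}$. Realization respects its module structure and its long exact sequence.

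For a smooth projective $n$-fold, duality \cite{FLduality} identifies $L^qH^m$ with $L_{n-q}H_{2n-m}$ and $\cl$ with $\Phi$. We work on the morphic side from now on. If cocycles $A_i$ represent $a_i\in L^{q_i}H^{m_i}(V)$, the values of $\br{a_1,a_2,a_3}$ are the classes of
\begin{equation}\label{eq:bracket}
 A_1U_{23}+(-1)^{m_1+1}U_{12}A_3,\qquad dU_{12}=A_1A_2,\quad dU_{23}=A_2A_3.
\end{equation}
They form a coset of
\[
 I=a_1L^{q_2+q_3}H^{m_2+m_3-1}(V)+L^{q_1+q_2}H^{m_1+m_2-1}(V)a_3.
\]
Pullback and realization send values to values. A bracket with a zero entry contains zero, and it equals $\{0\}$ if $a_1=a_3=0$.

\subsection{Results used from the literature}
Write $\Con H^m(V)\subset H^m(V;\Q)$ for the classes that vanish on some dense Zariski open subset.

\begin{enumerate}
\item[(M1)] The Chow ring maps multiplicatively to $\bigoplus_qL^qH^{2q}(V)$. There are localization sequences and Thom isomorphisms compatible with $\cl$. On smooth projective varieties there are pushforwards, the projection and projective bundle formulas, and an action of Chow correspondences \cite{Friedlander,Heller,HuLi}.
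\item[(M2)] Let $X$ be smooth projective. Its weight-zero cohomology is $\Z$, in degree zero. The group $L^1H^m(X)$ is $H^0(X)$, $H^1(X)$, $\NS(X)$ for $m=0,1,2$, and is zero otherwise. The map $\cl$ is bijective in weights $q\ge\dim X$ \cite{FLcocycles,FLduality}.
\item[(M3)] For $m>q$, every class in $L^qH^m(V)$ vanishes Zariski locally \cite[Section~7]{FHW}. Its rational cycle class therefore lies in $\Con H^m(V)$.
\item[(M4)] The image of $L^qH^m(V;\Q)$ in $H^m(V;\Q)$ is a mixed Hodge substructure. Indeed, $\Phi$ is a morphism of inductive limits of mixed Hodge structures, also for quasi-projective varieties \cite{FM,Walker}.
\item[(M5)] Motivic and morphic cohomology with coefficients $\Z/N$ agree as rings \cite{SV}, \cite[Theorem~4.11]{Heller}. By the Beilinson--Lichtenbaum theorem \cite{Voevodsky}, $L^qH^m(V;\Z/N)$ injects into $H^m(V;\Z/N)$ for $m\le q+1$, and is then finite.
\end{enumerate}
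We also use the coefficient sequence
\begin{equation}\label{eq:bock}
 0\to L^qH^m(V)/N\to L^qH^m(V;\Z/N)\xrightarrow{\ \beta\ }L^qH^{m+1}(V)[N]\to0.
\end{equation}
For $X$ smooth projective, it gives $L^1H^1(X;\Z/N)=H^1(X;\Z/N)$. For such $X$, the space $\Con H^m(X)$ is a sum of Gysin images from resolutions of divisors \cite[Corollaire~8.2.8]{Deligne}. It is thus a Hodge substructure with no $(m,0)$- or $(0,m)$-part.

\subsection{Three auxiliary lemmas}
The first two lemmas are variants of Hu's linking system and transfer \cite[Sections~9 and~12]{Hu}. The third is classical.

\begin{lemma}[Linking value]\label{lem:link}
Let $\alpha,\alpha'\in L^1H^1(V;\Z/N)$ and $h\in L^qH^{2q}(V)$. Then $\br{\beta\alpha,Nh,\beta\alpha'}$ is defined and contains $\beta(\alpha h\alpha')$.
\end{lemma}
\begin{proof}
In a torsion-free model, lift $\alpha,\alpha'$ to cochains with $dU=NA$ and $dU'=NA'$, and let $H$ represent $h$. The null-homotopies $UH$ and $HU'$ give the cocycle $AHU'-UHA'=\frac1Nd(UHU')$.
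\end{proof}

\begin{lemma}[Transfer to ample canonical bundle]\label{lem:transfer}
Let $V$ be smooth projective, let $n\ge\dim V\ge2$, and let $N\ge1$. There is a morphism $f:W\to V$ from a smooth projective $n$-fold with $K_W$ ample and $\pi_1(W)\cong\pi_1(V)$, with the following property. On morphic and on singular cohomology there is a grading-preserving additive map $\tr$ such that $\tr f^*$ is multiplication by a positive integer $d\equiv1\pmod N$, and $\tr$ sends the indeterminacy of any pulled-back bracket into the original indeterminacy.
\end{lemma}
\begin{proof}
Put $r=n-\dim V$. Choose $L$ very ample with $K_V\otimes L$ ample, and $d>r+2$ with $d\equiv1\pmod N$. Let $W\subset V\times\PP^{r+1}$ be a smooth member of $|L\boxtimes\mathcal O(d)|$. Adjunction and the Lefschetz theorem give the assertions about $K_W$ and $\pi_1$. Set $\tr(x)=f_*(h^rx)$, where $h$ is the hyperplane class. Since $f_*h^r=d$, the rest follows from the projection formula.
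\end{proof}

\begin{lemma}[Very general hypersurfaces]\label{lem:hyper}
Let $Y$ be smooth projective of dimension $n+1$, and let $L$ be very ample with $h^0(K_Y\otimes L)>h^0(K_Y)$. A very general member $i:X\hookrightarrow Y$ of $|L|$ satisfies $\Con H^n(X)\subset i^*H^n(Y;\Q)$.
\end{lemma}
\begin{proof}
We have $H^n(X;\Q)=i^*H^n(Y;\Q)\oplus H_{\rm van}$, and monodromy acts irreducibly on $H_{\rm van}$ \cite[Theorem~3.27]{Voisin}. Residues show that $H^{n,0}_{\rm van}\ne0$. Take $X$ generic over a countable algebraically closed field of definition of $(Y,L)$. On \'etale cohomology, monodromy is then induced by automorphisms of $\C$, so it preserves $\Con$. The projection of $\Con H^n(X)$ to $H_{\rm van}$ is invariant and has no $(n,0)$-part. Hence it is zero.
\end{proof}

\section{Weight-one brackets and vanishing on threefolds}\label{sec:weight}
Formality alone does not prove Theorem~\ref{thm:low}(1), because the morphic indeterminacy can be smaller than the singular one. We show that the null-homotopies provided by the $\partial\bar\partial$-lemma are morphic.

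\begin{proposition}[A value in the kernel]\label{prop:kernel}
Let $X$ be smooth projective. Every defined bracket of classes $a_i\in L^1H^{m_i}(X;\Q)$ has a value with zero cycle class.
\end{proposition}
\begin{proof}
We may assume that all $a_i\ne0$. By (M2), their cycle classes are nonzero. Since the adjacent products vanish, $m_i\in\{1,2\}$. The assertion says that the cycle class of one value lies in $\cl(I)$, so it may be checked after extending scalars to $\C$.

Model realization by a map $\rho$ to smooth complex forms, naturally for $X$ and the bundles $P$ used below. After factoring it as a quasi-isomorphism followed by a fibration, we may assume that $\rho$ is surjective in each weight. We can then change the realization of a cochain, without changing its differential, by any closed form whose class is in the image of $\cl$ in that weight. In particular, choose $A_i$ so that $\alpha_i=\rho A_i$ is harmonic for a K\"ahler metric.

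We claim that $U_{12}$, and likewise $U_{23}$, can be chosen with $\partial$-exact realization. The realization of \eqref{eq:bracket} is then closed and $\partial$-exact, hence exact, which proves the proposition.

Write $\alpha_1\alpha_2=\bar\partial\partial\psi=d\partial\psi$, choose any $U_{12}$, and put $\varepsilon=[\rho U_{12}-\partial\psi]$. It suffices to prove
\begin{equation}\label{eq:eps}
 \varepsilon\in\cl\,L^2H^{m_1+m_2-1}(X;\C).
\end{equation}
If $m_1=m_2=1$, this holds because $L^1H^0\cdot L^1H^1$ maps onto $H^1$. Otherwise one of the two classes has degree two. We treat $m_1=2$, the other case being symmetric, and put $m=m_2$.

After rescaling, $a_1=c_1(L)$ and $\alpha_1$ is the Chern form of a metric on a line bundle $L$. Let $p:P\to X$ be the complement of the zero section. For a suitable constant $c$, the forms
\[
 e=c\,\partial\log\|z\|^2,\qquad e'=-c\,\bar\partial\log\|z\|^2
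\]
on $P$ satisfy $de=de'=p^*\alpha_1$, and $e-e'$ is exact. Both $e$ and $\overline{e'}$ are logarithmic $(1,0)$-forms on $\PP(L\oplus\mathcal O)$. Consider
\[
 x=[e\alpha_2-\partial\psi]=[e'\alpha_2+\bar\partial\psi]\in H^{m+1}(P;\C).
\]
By the Gysin sequence, this group has weights $m+1$ and $m+2$. Its Deligne splitting is therefore
\begin{equation}\label{eq:split}
 H^{m+1}(P;\C)=p^*H^{m+1}(X;\C)\oplus\bigoplus_{r+s=m}F^{r+1}\cap\overline{F^{s+1}}.
\end{equation}
Decomposing $\alpha_2$ and $\psi$ into types $(r,s)$, the two expressions for $x$ show that it lies in the second summand.

Since $p^*a_1=0$, there is a weight-one cochain $E$ on $P$ with $dE=p^*A_1$. Since $\cl(a_1)\ne0$, we have $H^1(P;\C)=p^*H^1(X;\C)$, so we can arrange $\rho E=e$. The weight-two cocycle $EA_2-U_{12}$ then has cycle class $x-p^*\varepsilon$. By (M4), the image of $\cl$ is compatible with \eqref{eq:split}. Hence $p^*\varepsilon=\cl(y)$ for some $y\in L^2H^{m+1}(P;\C)$.

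The residue of $y$ in $L^1H^m(X;\C)$ has zero cycle class, so it vanishes by (M2). Thus $y=p^*y_0$, and
\[
 \varepsilon-\cl(y_0)\in\cl(a_1)H^{m-1}(X;\C)=\cl\bigl(a_1L^1H^{m-1}(X;\C)\bigr),
\]
where the equality uses $m-1\le1$. This proves \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(1) and (2)]
A nonzero rational class of weight zero is a unit and forces its neighbor to vanish. So in both parts we may assume that the weights are positive. Then $\dim X=3$ and all three weights are one. The target has weight three, where $\cl$ is injective. This gives (2), and Proposition~\ref{prop:kernel} gives (1).
\end{proof}

\section{The genus two family and its mapping torus}\label{sec:torus}
Let $\cC\to B=\mathbb A^1\setminus\{0,\pm1\}$ be the family \eqref{eq:curve}, and let $\cX\to B$ be its fourth fibre power. Formula~\eqref{eq:divisors} defines divisors on $\cX$. Fix any $\lambda\in B$, and put $C=C_\lambda$ and $X=C^4$. The holomorphic forms $\omega_+=x\,dx/y$ and $\omega_-=dx/y$ have characters $\chi_+$ and $\chi_-$. Set
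\[
 \Omega=\omega_-\boxtimes\omega_+\boxtimes\omega_-\boxtimes\omega_+\in H^{4,0}(X).
\]

\subsection{The adjacent products}
The following symmetry argument is related to the vanishing of the modified diagonal of a hyperelliptic curve \cite{GS}.

\begin{lemma}\label{lem:defined}
One has $D_1D_2=D_2D_3=0$ in $\CH^2(\cX)$.
\end{lemma}
\begin{proof}
Let $G$ act on the coordinate $p_0$ only, and put $Z=\sum_{g}\chi_-(g)\{p_1=p_0,\ p_2=gp_0\}$. The components of $D_1$ meet those of $D_2$ transversally, and
\[
 D_1D_2=\sum_{g\in G}\chi_+(g)\chi_-(g)\,g_*Z=(1-\sigma_*)(1+\iota_*)Z=\pi^*(1-\sigma_*)\pi_*Z.
\]
Here $\pi:\cX\to\PP^1\times(\cC\times_B\cC\times_B\cC)$ is the quotient by $\iota$. On the target, $\sigma$ acts only on $\PP^1$, and hence trivially on Chow groups. Exchanging the indices $1$ and $3$ gives the other equality.
\end{proof}

\subsection{A separating twist}
Let $\ell\in\pi_1(B,\lambda)$ follow a path to a small circle about $0$, go twice around it, and return. We describe its monodromy on a fibre over the circle, and carry the description to $C$ by $G$-equivariant transport along the path.

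The fibre over $z$ is a $G$-cover of the line with coordinate $u=x^2-1$. Its inertia is generated by $\iota$ at $0,\pm z$, by $\sigma$ at $-1$, and by $\sigma\iota$ at $\infty$. For small $z$, the preimage of $|u|\le1/4$ consists of two one-holed tori $\Sigma_+,\Sigma_-$, exchanged by $\sigma$. The preimage of $|u|\ge1/4$ is an annulus $\Sigma_0$.

Rotate the disc $|u|\le1/4$ through $4\pi$ while keeping $|u|\ge1/2$ fixed, and lift this isotopy. The resulting monodromy $\phi$ commutes with $G$. It makes one full twist, with the same handedness, in each of the two annuli over $1/4\le|u|\le1/2$, and is the identity elsewhere. In suitable coordinates on $\Sigma_0=[-1,1]\times\R/\Z$,
\[
 \phi(r,\vartheta)=(r,\vartheta+\kappa(r)),
\]
where $\kappa$ extends smoothly to $C$ with value $\pm1$ on $\Sigma_\pm$. In particular, $\phi$ acts trivially on $H^*(C)$.

The lattice $H^1(C)$ is the orthogonal sum of the compactly supported cohomology groups of the interiors of $\Sigma_+$ and $\Sigma_-$. Choose closed $\iota$-anti-invariant forms $a,b$, supported in the interior of $\Sigma_+$, such that
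\[
 [\omega_+]=[a_+],\qquad[\omega_-]=[b_-],\qquad\text{where } a_\pm=a\pm\sigma^*a,\quad b_\pm=b\pm\sigma^*b.
\]
Then $\int_Cab\ne0$. Otherwise $[a]$ and $[b]$ would be dependent, and the summand belonging to $\Sigma_-$ would contain a nonzero holomorphic class. Both summands would be Hodge substructures, contradicting the indecomposability of the principally polarized Jacobian of $C$. Rescale $\omega_+$ so that $\int_Cab=1$.

\subsection{The singular bracket on the mapping torus}
The pullback of $\cX$ along $\ell$ is the closed oriented nine-manifold
\[
 M=(X\times\R)/\bigl((p,t)\sim(\phi p,t-1)\bigr),
\]
where $\phi$ acts on all four factors. A $\phi$-invariant form on $C$ defines a form on $M$ through each factor; a superscript records the factor. The closed form $\widetilde\Omega=b_-^0a_+^1b_-^2a_+^3$ restricts to the class $\Omega$ on $X$.

\begin{proposition}[A nonzero period]\label{prop:period}
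Every value $w$ of the singular bracket $\br{\cl D_1,\cl D_2,\cl D_3}\subset H^5(M;\C)$ satisfies $\int_Mw\,\widetilde\Omega\ne0$.
\end{proposition}
\begin{proof}
Put
\[
 A_1=a_+^0b_+^1-b_+^0a_+^1,\qquad A_2=a_-^0b_-^2-b_-^0a_-^2,\qquad A_3=a_+^0b_+^3-b_+^0a_+^3.
\]
By the K\"unneth formula for the diagonal, $\cl D_i$ is a nonzero multiple of $[A_i]$ on $X$. The same relation holds on $M$. Indeed, both classes change sign under $\iota$ on factor $0$, and also under $\iota$ on factor $i$. The kernel of $H^2(M)\to H^2(X)$ is $H^1(X)$, which has no nonzero vector with both properties. We may therefore compute with the $A_i$.

Set $\mu=ab-\sigma^*(ab)$ and $\nu=ab+\sigma^*(ab)$. Disjointness of supports gives
\[
 a_+a_-=b_+b_-=0,\qquad a_+b_-=a_-b_+=\mu,\qquad a_+b_+=a_-b_-=\nu.
\]
Consequently
\[
 A_1A_2=\mu^0P_1,\qquad A_2A_3=\mu^0P_3,\qquad P_i=b_+^ia_-^2-a_+^ib_-^2.
\]
Write $\mu=d\eta$ on $C$. By Stokes' theorem, $\eta$ has period $e=\pm1$ on $\Sigma_0$, so we may take $\eta=e\,d\vartheta$ there. Then $\phi^*\eta=\eta+e\,d\kappa$. It follows that
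\[
 \widetilde\eta=\eta^0+e\,d(t\kappa^0)
\]
descends to $M$. It satisfies $d\widetilde\eta=\mu^0$ and, since $\kappa\mu=\nu$, also $\widetilde\eta\mu^0=e\,dt\,\nu^0$.

One value of the bracket is represented by $W=\widetilde\eta(A_1P_3-P_1A_3)$. Terms containing $a_+^1$, $b_-^2$ or $a_+^3$ are killed by $\widetilde\Omega$. Modulo these terms,
\[
 A_1P_3\equiv a_+^0b_+^1b_+^3a_-^2=-a_+^0b_+^1a_-^2b_+^3,\qquad
 P_1A_3\equiv b_+^1a_-^2a_+^0b_+^3=a_+^0b_+^1a_-^2b_+^3.
\]
Therefore
\[
 \int_MW\widetilde\Omega=\pm2\int_M\widetilde\eta\,\mu^0\nu^1\nu^2\nu^3=\pm2\Bigl(\int_C\nu\Bigr)^4=\pm32.
\]
Finally, $A_1\widetilde\Omega$ and $A_3\widetilde\Omega$ are products of $\mu^0=d\widetilde\eta$ with closed forms. They are exact, so the integral vanishes on the full singular indeterminacy.
\end{proof}

\section{Rational nonvanishing on a single fibre}\label{sec:detect}
Coefficients in this section are rational, and $\lambda$ is $5$ or transcendental. Let $\cX^\circ\subset\cX$ be the complement of the supports of $D_1$ and $D_3$, with fibre $j:X^\circ\hookrightarrow X$. Equivariant local trivializations of $\cC$ trivialize the pair $(\cX,\cX^\circ)$. Hence $\Gamma=\pi_1(B,\lambda)$ acts on the cohomology sequence of $(X,X^\circ)$. Put
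\[
 H=H^4(X),\qquad K=\Bigl\{\delta\in H:\int_X\delta\,\Omega=0\Bigr\}.
\]
Since $\Omega$ is holomorphic,
\begin{equation}\label{eq:K}
 \ker j^*\subset(j^*)^{-1}\bigl(\Con H^4(X^\circ)\bigr)=\Con H^4(X)\subset K.
\end{equation}

\subsection{Monodromy and coniveau}
\begin{lemma}[Galois constraint]\label{lem:galois}
Let $\theta\in\Con H^4(X^\circ)$, and suppose that $c(\gamma)=\gamma\theta-\theta$ lies in $j^*H$ for all $\gamma\in\Gamma$. Then $c(\ell)\in j^*K$.
\end{lemma}
\begin{proof}
We may tensor all spaces with $\Q_2$. The action, and the cocycle $c$ with values in $j^*H$, extend continuously to the profinite completion $\widehat\Gamma$.

The family and its divisors extend over $\mathcal B=\Spec\Z[\frac12,z,(z^3-z)^{-1}]$. Every intersection of components of $D_1$ and $D_3$ is smooth and proper over $\mathcal B$: it is a fibre product of copies of the curve and of the fixed scheme of a subgroup of $G$. By Mayer--Vietoris and duality, $H^4(X^\circ;\Q_2)$ is the stalk of a lisse sheaf on $\mathcal B$.

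Call $\gamma\in\widehat\Gamma$ \emph{Galois} if it acts on this stalk as some automorphism of $\C$ fixing $\lambda$ does. Such an automorphism permutes the dense open subsets of $X^\circ$, and so preserves $\Con$. By \eqref{eq:K}, $c(\gamma)\in j^*K$ for every Galois $\gamma$. If $\lambda$ is transcendental, then $\operatorname{Aut}(\C/\overline\Q(\lambda))$ surjects onto $\pi_1^{\text{\'et}}(B_{\overline\Q})=\widehat\Gamma$, and the proof is complete.

Now let $\lambda=5$. We first show that a conjugate of $\ell$ is Galois, by the usual specialization of inertia (compare \cite{Beckwith}). Let $R$ be the ring of Witt vectors of $\overline\F_5$, and identify an algebraic closure of $R[1/5]$ with $\C$. Consider
\[
 \mathcal D=\Spec R[[z]][1/z]\longrightarrow\mathcal B,
\]
based at $z=5$. Finite \'etale covers of $\mathcal D$ are tame along $z=0$, since this divisor has generic characteristic zero. By Abhyankar's lemma \cite[XIII, 5.3]{SGA1}, the connected ones are obtained by adjoining $z^{1/k}$ with $5\nmid k$. Each stays connected over the point $z=5$ of $\mathcal D$. Thus $\operatorname{Gal}(\C/R[1/5])$ surjects onto $\pi_1(\mathcal D)$, and the image of $\pi_1(\mathcal D\otimes_R\C)$ in $\widehat\Gamma$ consists of Galois elements. The map $\Spec\C((z))\to B$ factors through the connected scheme $\mathcal D\otimes_R\C$. Hence this image contains an inertia group at $0$, and so contains $\gamma\ell\gamma^{-1}$ for some $\gamma\in\widehat\Gamma$. Because $\ell$ acts trivially on $H$, the cocycle identity gives
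\[
 \gamma\,c(\ell)=c(\gamma\ell\gamma^{-1})\in j^*K.
\]

It remains to show that $K$ is $\Gamma$-stable. The quotient $\cC/\sigma$ is $y^2=u(u^2-z^2)$, with the automorphism $(u,y)\mapsto(-u,iy)$ over $B$. The line $\C\omega_+$ is an eigenline of this automorphism, so it is $\Gamma$-stable and defined over $\Q(i)$. The quotient $C/\sigma\iota$ is $v^2=(u+1)u(u^2-25)$. Its branch points have cross-ratio $2/3$, so its $j$-invariant is $21952/9$. This is not an integer, so the curve has no complex multiplication. By Schneider's theorem, a period ratio $\tau$ of an elliptic curve over $\overline\Q$ without complex multiplication is transcendental \cite{Schneider}.

Let $H_-\subset H^1(C)$ be the $\chi_-$-eigenspace. The class $\omega_-$ is proportional to $e_1+\tau e_2$ for a rational basis $e_1,e_2$ of $H_-$. For $\delta\in H$, the equation $\int\delta\,\Omega=0$ is thus a polynomial equation for $\tau$ over $\Q(i)$, and it holds only if the polynomial is zero. Therefore $K$ is the space of rational classes orthogonal to $v\boxtimes\omega_+\boxtimes v\boxtimes\omega_+$ for all $v\in H_-$. This space is $\Gamma$-stable.
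\end{proof}

\subsection{Removing the full indeterminacy}
\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemma~\ref{lem:defined}, the bracket is defined on $\cX$. The diagonal action of $\iota$ fixes each $D_i$, so by averaging we can choose an $\iota$-invariant value $\xi\in L^3H^5(\cX)$. On $\cX^\circ$ both outer entries vanish, and hence so does $\xi$. Lift it to $\widetilde\xi\in L^3H^5(\cX,\cX^\circ)$. Lift $D_1,D_3$ to relative classes $\widetilde D_1,\widetilde D_3$ as well.

Suppose that the bracket on $X$ contains zero. Then
\[
 \xi|_X=D_1u+vD_3,\qquad u,v\in L^2H^3(X).
\]
Averaging makes $u$ and $v$ invariant. As $\iota$ acts by $-1$ on $H^3(X)$, we get $\cl(u)=\cl(v)=0$. By exactness,
\[
 \widetilde\xi|_X-\widetilde D_1u-v\widetilde D_3=\partial\theta_0,\qquad\theta_0\in L^3H^4(X^\circ),
\]
where $\partial$ is the connecting map of the pair. Put $\theta=\cl(\theta_0)$. Then $\theta\in\Con H^4(X^\circ)$ by (M3), and $\partial\theta=\cl(\widetilde\xi)|_X$. The latter class comes from the total space, so it is $\Gamma$-invariant. Lemma~\ref{lem:galois} therefore applies and gives
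\begin{equation}\label{eq:variation}
 \phi^*\theta-\theta\in j^*K.
\end{equation}

The cohomology of $M$ is computed by pairs of cochains on $X$, with differential $d(x,y)=(dx,\phi^*x-x-dy)$. Its cohomology relative to the mapping torus of $X^\circ$ is computed by the pairs that vanish on $X^\circ$. Let such a pair $(x,y)$ represent the pullback of $\cl(\widetilde\xi)$. Since $[x]=\partial\theta$, we can write $x=d\zeta$, where $\zeta|_{X^\circ}$ represents $\theta$. Subtracting $d(\zeta,0)$ shows that $w=\cl(\xi)|_M$ is the image under the Wang map $H^4(X)\to H^5(M)$ of
\[
 \delta=[y-\phi^*\zeta+\zeta],\qquad\text{with}\quad j^*\delta=\theta-\phi^*\theta.
\]
By \eqref{eq:K} and \eqref{eq:variation}, $\delta\in K$. Hence $\int_Mw\,\widetilde\Omega=\pm\int_X\delta\,\Omega=0$. But $w$ is a value of the singular bracket on $M$, contrary to Proposition~\ref{prop:period}.
\end{proof}

\section{Values of every order}\label{sec:orders}
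This section proves Theorem~\ref{thm:main}.

\subsection{Infinite order on simply connected varieties}
Let $\widehat X$ be the blowup of $C_5^4$ at the isolated fixed points of the diagonal $\iota$. The quotient $q:\widehat X\to X'=\widehat X/\iota$ has smooth projective target. Since $\iota$ has fixed points, $q$ is surjective on fundamental groups. The group $\pi_1(\widehat X)=\pi_1(C_5)^4$ is normally generated by the fundamental groups of the strict transforms of the four coordinate curves through a fixed point. On each of these curves, $q$ factors through $C_5/\iota=\PP^1$. Thus $X'$ is simply connected.

The rational bracket of the pulled-back divisors $\widehat D_i$ is nonzero. Indeed, pushforward to $C_5^4$ is left inverse to pullback and sends indeterminacy into indeterminacy. Put $a_i=q_*\widehat D_i$, so that $q^*a_i=2\widehat D_i$. Since $q^*$ is rationally injective, the rational bracket $\br{a_1,a_2,a_3}$ is defined, and by naturality it is nonzero. Lemma~\ref{lem:transfer} carries it to a nonzero rational bracket on a simply connected $n$-fold with ample canonical bundle.

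On that variety, replace $a_2$ by a positive multiple so that the integral bracket is defined, and let $w$ be a value. It has infinite order modulo $I$. By Proposition~\ref{prop:kernel} and clearing denominators and torsion, there are $k\ge1$ and $v\in I$ with $\cl(kw-v)=0$ in integral cohomology. Then $\xi=kw-v$ belongs to $\br{a_1,ka_2,a_3}=kw+I$ and has infinite order modulo $I$. No entry is torsion, since the rational bracket is nonzero. By (M2), their cycle classes have infinite order. This proves the case $N=\infty$.

\subsection{Finite order}
Let $T$ be a smooth projective surface with $\pi_1(T)=\Z/N$ \cite{Serre}. Let $\gamma$ generate $H_1(T)$, and put $Y=T\times T\times\PP^1$. Let $\alpha,\alpha'\in L^1H^1(Y;\Z/N)$ be the two pullbacks of the class taking the value $1$ on $\gamma$. Write $t=\beta\alpha$ and $t'=\beta\alpha'$, and let $h$ be the point class of $\PP^1$. The class
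\[
 \tau=\gamma\times\gamma\times[\PP^1]\in H_4(Y)
\]
is torsion, and $\cl(\alpha h\alpha')$ takes the value $\pm1$ on it.

Let $i:X\hookrightarrow Y$ be a very general member of $|L^{\otimes N}|$, for $L$ sufficiently ample. By Lemma~\ref{lem:link}, the bracket $\br{t,Nh,t'}$ on the fourfold $X$ contains
\[
 \xi=i^*\beta(\alpha h\alpha'),\qquad N\xi=0.
\]
Its three entries have nonzero cycle classes by the Lefschetz theorem. That theorem also makes $i_*:H^5(X)\to H^7(Y)$ bijective. Since $i_*i^*$ is multiplication by $Nc_1(L)$, it follows that $\cl(\xi)=0$.

Again by Lefschetz, $\tau=i_*\tau_X$ for some $\tau_X\in H_4(X)$. Define
\[
 \Lambda:L^3H^5(X)[N]\longrightarrow\Z/N,\qquad\Lambda(\beta x)=\cl(x)(\tau_X)\quad\text{for }x\in L^3H^4(X;\Z/N).
\]
To see that this is well defined, let $x\in L^3H^4(X)$. By (M3) and Lemma~\ref{lem:hyper}, its rational cycle class comes from $Y$. Since $\tau$ is torsion, the integer $\cl(x)(\tau_X)$ is zero. Now apply \eqref{eq:bock}.

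We have $\Lambda(\xi)=\pm1$. For $u\in L^2H^3(X)$, write $\cl(u)=i^*u_Y$ with $u_Y\in H^3(Y)$, by Lefschetz. Since $tu=\beta(\alpha u)$,
\[
 \Lambda(tu)=\pm u_Y\bigl(\mathrm{pt}\times\gamma\times[\PP^1]\bigr)=0,
\]
because an integral class vanishes on a torsion cycle. Similarly $\Lambda(ut')=0$. Thus $\Lambda(I)=0$, and $\xi$ has exact order $N$ modulo $I$. Lemma~\ref{lem:transfer}, with $d\equiv1\pmod N$, preserves all these properties and gives ample canonical bundle in every dimension $n\ge4$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Infinitely many values on a fivefold}\label{sec:five}
\subsection{The two factors}
Let $J$ be a very general principally polarized abelian threefold, with polarization class $\Theta$. Totaro proves that $\CH^2(J)/2$ is infinite \cite[Theorem~3.1]{Totaro}. Since $H^4(J)$ is finitely generated, there are homologically trivial cycles $\gamma_1,\gamma_2,\dots$ that are independent in $\CH^2(J)/2$; compare \cite[Lemma~8.1]{Hu}. Choose a countable algebraically closed field $k\subset\C$ over which $J$ and all $\gamma_j$ are defined. Let $\epsilon\in\C$ be transcendental over $k$.

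Define smooth projective $(\Z/2)^3$-covers $C_1$ of the $x$-line and $C_2$ of the $y$-line by
\begin{align*}
 u_1^2&=x^2-\epsilon^2,& v_1^2&=(y^2-\epsilon^2)(y^2-1)(y^2-4),\\
 u_2^2&=(x-1)(x-3),& v_2^2&=(y^2-\epsilon^2)(y^2-4),\\
 u_3^2&=(x-2)(x-3),& v_3^2&=(y^2-1)(y^2-4).
\end{align*}
The generator $e_i$ changes the signs of $u_i$ and $v_i$. The inertia elements are $e_1,e_2,e_3,e_2+e_3$ on $C_1$, and $e_1+e_2,e_1+e_3,e_1+e_2+e_3$ on $C_2$. These lists are disjoint, so the diagonal action on $C_1\times C_2$ is free. Its quotient $S$ is one of the surfaces of Bauer--Catanese \cite{BC}. Put $X=S\times J$.

The functions
\[
 f=\frac{x-\epsilon}{x-1},\qquad f'=\frac{y-\epsilon}{y-1}
\]
have divisors divisible by two on $S$, as one checks on the \'etale cover $C_1\times C_2$. They define Kummer classes $\alpha,\alpha'\in L^1H^1(S;\Z/2)$. Put $t=\beta\alpha$ and $t'=\beta\alpha'$.

\subsection{Finiteness and a residue detector}
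\begin{lemma}[Finiteness]\label{lem:finite}
One has $H^1(S)=0$, and the groups $L^3H^5(X)/2$ and $L^4H^6(X)/2$ are finite.
\end{lemma}
\begin{proof}
The rational Chow motive of $S$ is $\bigoplus_\chi h(C_1)_\chi\otimes h(C_2)_\chi$, summed over the characters of $(\Z/2)^3$. The functions
\[
 u_1,\quad u_2,\quad u_3,\quad u_2u_3,\quad v_1v_2,\quad v_1v_3,\quad v_1v_2v_3
\]
belong to the seven nontrivial characters. Each defines a double cover of the line with exactly two branch points, hence a rational curve. So for $\chi\ne1$, one of the two tensor factors is zero. Therefore $S\to\PP^1\times\PP^1$ induces an isomorphism of rational Chow motives. In particular, $H^1(S)=0$.

Let $q\in\{3,4\}$ and $A=L^qH^{q+2}(X)$. By (M1), multiplication on $A$ by some integer $d\ge1$ factors through
\[
 A'=L^qH^{q+2}(\PP^1\times\PP^1\times J)=L^qH^{q+2}(J)\oplus L^{q-1}H^q(J)^{2}\oplus L^{q-2}H^{q-2}(J).
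\]
The group $A'/2d$ is finite, by (M2) for the first summand and by (M5) and \eqref{eq:bock} for the others. The group $A[d]$ is finite, being a quotient of $L^qH^{q+1}(X;\Z/d)$. The map $d:A/2\to A/2d$ has image inside that of $A'/2d$, and its kernel is the image of $A[d]$. Hence $A/2$ is finite.
\end{proof}

\begin{lemma}[Residue detector]\label{lem:residue}
The classes $\alpha\alpha'\gamma_j$ are linearly independent in $L^4H^6(X;\Z/2)$.
\end{lemma}
\begin{proof}
Suppose that $\alpha\alpha'\gamma=0$ with $\gamma\in\CH^2(J_k)/2$. By (M5), this is an equality in motivic cohomology, and its left side is defined over $k(\epsilon)$. By continuity, it holds over a smooth finitely generated $k(\epsilon)$-algebra. Restricting to a closed point, it holds over a finite extension $k'$ of $k(\epsilon)$. Completion at a place over $\epsilon=0$ embeds $k'$ in $k((\pi))$, with $\epsilon$ of positive valuation.

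Put $F=k((x))((y))((\pi))$, which contains $k'(x,y)$. In $F$, the elements $1\pm\epsilon/x$ and $1\pm\epsilon/y$ are squares. So are $x-c$ and $y-c$ for $c\in k^\times$. Hence all six polynomials defining $C_1$ and $C_2$ are squares in $F$, and $k'(S)$ embeds in $F$. Under this embedding, $f\equiv x$ and $f'\equiv y$ modulo squares. Multiplying our equality by the symbol $\{\pi\}$ gives
\[
 \{x,y,\pi\}\cdot\gamma=0\quad\text{in }H^7_{\rm mot}(J_F,\Z/2(5)).
\]
The successive residues at $\pi$, $y$ and $x$ send the left side to $\gamma$. Thus $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
By Lemma~\ref{lem:link},
\[
 \xi_j=\beta(\alpha\alpha'\gamma_j)=\beta(\alpha\alpha')\boxtimes\gamma_j\in\br{t,\ 2\gamma_j+4\Theta^2,\ t'}.
\]
We have $2\xi_j=0$ and $\cl(\xi_j)=0$. The middle entry has cycle class $4\cl(\Theta)^2\ne0$. The classes $\alpha,\alpha'$ are nonzero by Lemma~\ref{lem:residue}, and $H^1(S)=0$, so $t$ and $t'$ have nonzero cycle classes.

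The common indeterminacy $I=tL^3H^5(X)+L^3H^5(X)t'$ is finite by Lemma~\ref{lem:finite}, because $2t=2t'=0$. The kernel $L^4H^6(X)/2$ of $\beta$ is finite too. By Lemma~\ref{lem:residue}, the space of linear relations among the $\xi_j$ modulo $I$ is therefore finite. Discarding finitely many indices makes them independent. Lemma~\ref{lem:transfer} with $N=2$ gives the assertion for all $n\ge5$.

If $n\le4$, a nonzero value in $\ker\Phi$ must have weight at most three, by (M2). Three positive weights are then all equal to one, and the entries are determined by their singular classes. There is thus only one bracket, and all its values are congruent modulo its indeterminacy.
\end{proof}

\section{An integral bracket on a threefold}\label{sec:three}
\begin{proof}[Proof of Theorem~\ref{thm:low}(3)]
Keep $S,\alpha,\alpha',t,t'$ from Section~\ref{sec:five}. The class $\beta(\alpha\alpha')\in L^2H^3(S)=H^3(S)$ is nonzero, since some $\xi_j$ is nonzero. Let $\gamma\in H_1(S)$ be its Poincar\'e dual, of order two. Exchanging $\alpha$ and $\alpha'$ if necessary, assume
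\begin{equation}\label{eq:choice}
 (\alpha(\gamma),\alpha'(\gamma))\ne(1,0).
\end{equation}
Let $T$ be an Enriques surface. Let $\delta$ generate $H_1(T)=\Z/2$, let $\alpha''$ be the dual class, and put $t''=\beta\alpha''$. The intersection form is unimodular, so there are $h,m\in\NS(T)$ with $h\cdot m=1$.

Put $Y=S\times T$. Let $i:X\hookrightarrow Y$ be a very general, sufficiently ample divisor whose class is $m$ modulo two. The bracket $\br{t+t'',2h,t'}$ on $X$ contains $w=i^*\beta((\alpha+\alpha'')h\alpha')$. By (M2), duality and Lefschetz, its target is
\[
 L^3H^5(X)=H_1(X)=H_1(S)\oplus H_1(T).
\]
For $y\in H^5(Y)[2]$, this identification sends $i^*y$ to $ym\cap[Y]$. Since $hm$ is the point class of $T$, it sends $w$ to $\gamma$.

Let $u\in L^2H^3(X)$. As $H^3(Y;\Q)=0$, (M3) and Lemma~\ref{lem:hyper} show that $\cl(u)$ is torsion. The quotient $H^3(X)/i^*H^3(Y)$ is torsion-free by Lefschetz, so $\cl(u)=i^*u_Y$. Now $t''m=0$ in $H^4(T)$, and $\mathrm{pr}_{S*}(u_Ym)\in H^1(S)=0$. By the projection formula, $(t+t'')u$ and $ut'$ have zero component in $H_1(S)$. Hence $w\notin I$.

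Since $H_3(X)\to H_3(Y)$ is onto, the singular indeterminacy is $(t+t'')\cap H_3(Y)+t'\cap H_3(Y)$. Represent $\gamma,\delta$ by cycles, and choose chains with $\partial c=2\gamma$ and $\partial e=2\delta$. Then $\zeta=c\times\delta+\gamma\times e$ is a three-cycle, and
\[
 (t+t'')\cap\zeta=\alpha(\gamma)\delta+\gamma,\qquad t'\cap\zeta=\alpha'(\gamma)\delta.
\]
By \eqref{eq:choice}, $\gamma$ lies in the span of these two classes. So the singular bracket contains zero.
\end{proof}

\section{Scope and remaining questions}
Theorem~\ref{thm:explicit} shows that the morphic cochain algebra of $C_5^4$ is not formal over $\Q$. The same holds for its motivic cochain algebra, because by Lemma~\ref{lem:defined} the bracket is already defined there and maps into the morphic one. The nonformality results of \cite{Hu,Hu2} concern integral and prime-local coefficients.

Hu's family in dimension eight is also independent modulo twice the target group. Theorem~\ref{thm:family} does not assert this additional property. Our infinite families are torsion, and all our results concern triple brackets. This leaves two questions.

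\begin{question}[Infinite rank]
Can the rational brackets over one fixed singular triple span an infinite-dimensional space modulo the sum of their indeterminacies?
\end{question}

\begin{question}[Longer brackets]
For $r\ge4$, is there a smooth projective $(r+1)$-fold with a nonzero rational $r$-fold bracket of divisor classes?
\end{question}

\end{document}
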